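\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GFZ}{\Gamma(F)}
\newcommand{\GF}{\Gamma_{F}}
\newcommand{\UFZ}{U(F)_{\mathbb{Z}}}
\newcommand{\VF}{\mathcal{V}_{F}}
\newcommand{\XFcpt}{\mathcal{X}(F)^{\Sigma_{F}}}
\newcommand{\Xcpt}{X^{\Sigma}}
\newcommand{\YF}{\overline{Y}_{F}}
\newcommand{\Mi}{M_{can}^{(i)}}
\newcommand{\Scat}{S\!_{cat}(F)}
\newcommand{\res}{{\rm res}}

\begin{document}

\title{Siegel operators and the residue theorem}
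\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ma's theorem on modular forms of canonical weight on a locally symmetric variety,
which identifies the corank filtration with the weight filtration and computes the graded quotients.
The main step is the surjectivity of the Siegel operators.
We prove it directly, by applying the residue theorem for projective manifolds
to the toroidal boundary strata, one codimension at a time.
The argument uses no spectral sequence and no homology of cone decompositions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

A modular form can be restricted to the cusps, and it is an old question which boundary values occur.
In large weight the answer is supplied by Eisenstein series.
In the canonical weight these series usually diverge,
but modular forms are then differential forms, and Hodge theory becomes available.
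Ma \cite{Ma1} studied the question in this way,
as part of a theorem on the mixed Hodge structure of a locally symmetric variety.
Our purpose is to give a short proof of his theorem.

We keep the notation and the standing hypotheses of \cite{Ma1}.
Thus $\D$ is a Hermitian symmetric domain of dimension $n$,
$\mathbb{G}$ is a connected semi-simple group over $\Q$ with $\mathbb{G}(\R)^{\circ}={\rm Aut}(\D)^{\circ}$,
and $X=\D/\G$ for a neat arithmetic group $\G$.
The boundary of the Baily-Borel compactification $X^{bb}$ is assumed to have codimension $\geq 2$.
For a cusp $F$ of $\D$, write $U(F)$ for the center of the unipotent radical of its stabilizer.
Let
\begin{equation*}
n(1)<n(2)<\cdots <n(r)
\end{equation*}
be the values taken by $\dim U(F)$, and put $n(0)=0$ and $n(r+1)=\infty$.
The $\G$-classes of cusps with $\dim U(F)=n(i)$ form a finite set $\mathcal{C}(i)$.
If $\mathbb{G}$ is $\Q$-simple, these are the cusps of corank $i$.

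The space $M_{can}=H^0(X, K_X)$ of modular forms of canonical weight has two filtrations.
The \textit{corank filtration} consists of the subspaces $\Mi$ of forms
vanishing at every cusp with $\dim U(F)>n(i)$.
Restriction to a cusp $F\in \mathcal{C}(i)$ gives the Siegel operator
$\Phi_F\colon \Mi\to \Scat$, with values in a space of cusp forms on $F$.
The sum $\Phi_0^{(i)}$ of these operators has kernel $M_{can}^{(i-1)}$.
On the other hand, taking de Rham classes identifies $M_{can}$ with the Hodge subspace $F^n=F^nH^n(X)$,
which carries the \textit{weight filtration} $W_{\bullet}F^n=W_{\bullet}H^n(X)\cap F^n$.

\begin{theorem}[Ma]\label{thm: main}
(1) Let $0\leq i\leq r$ and $n(i)\leq k<n(i+1)$. Then $W_{n+k}F^n=\Mi$.

(2) Let $1\leq i\leq r$ and suppose that
\begin{equation}\label{eqn: gap}
n(i)-n(i-1)>1.
\end{equation}
Then the diagram
\begin{equation}\label{eqn: diagram}
\xymatrix{
W_{n+n(i)}F^n/W_{n+n(i-1)}F^n \ar[r]^-{\res} & \bigoplus_{F\in \mathcal{C}(i)} H^0(K_{\YF})^{\GF} \\
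\Mi/M_{can}^{(i-1)} \ar[u] \ar[r]^-{\Phi^{(i)}_{0}} & \bigoplus_{F\in \mathcal{C}(i)}\Scat \ar[u]_{(\pi_F^{\ast})_F}
}
\end{equation}
commutes, and its four maps are isomorphisms.
In particular, $\Phi_0^{(i)}$ is surjective.

(3) If $\mathbb{G}$ is $\Q$-simple, then \eqref{eqn: gap} holds for all $i>1$.
Hence (2) applies unless $i=n(1)=1$.
\end{theorem}

In the diagram, $\YF$ is a smooth compactification of the abelian fibration attached to $F$,
$\GF$ is the group of automorphisms of $U(F)$ induced by $\G$,
$\res$ is given by residues, and $\pi_F^{\ast}$ is the Shioda-type map.
The definitions are recalled in \S \ref{sec: toroidal} and \S \ref{ssec: Shioda}.
For $\Q$-simple $\mathbb{G}$ this is \cite{Ma1} Theorem 1.2,
and the general case is contained in Theorems 6.2 and 7.3 there.

The proof in \cite{Ma1} computes the upper row of \eqref{eqn: diagram} and deduces the lower row.
It involves a vanishing theorem for Hodge numbers,
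an identification of the Gysin maps in the weight spectral sequence
with the boundary operator of a simplicial complex,
and a monodromy argument along chains of oriented cones.
We begin with the lower row, and none of these steps is then needed.

Our proof rests on two observations.
In a toroidal compactification, let $D_k$ be the locus where at least $k$ boundary divisors meet.
The first observation is that $D_k$ maps onto the union of the cusps with $\dim U(F)\geq k$.
This gives (1) at once.
The second holds for any simple normal crossing divisor:
\textit{a section of the log canonical bundle over $D_{m-1}$ agrees on $D_m$ with a global section}
(Proposition \ref{prop: extension}).
Now for $m=n(i)$, the condition \eqref{eqn: gap} says that $D_{m-1}$ and $D_m$ have the same image in $X^{bb}$.
So a collection of cusp forms, extended by zero, is already a section over $D_{m-1}$,
and the surjectivity of $\Phi_0^{(i)}$ follows.
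The rest of (2) is read off from the constant term of a Fourier expansion.

Before \cite{Ma1}, surjectivity in the canonical weight was obtained by analytic continuation of Eisenstein series,
by Shimura \cite{Shimura} for the $0$-dimensional cusps of symplectic and unitary tube domains
and by Weissauer \cite{We} for ${\rm Sp}(2g, \Z)$.
The top weight quotient was determined for Hilbert modular varieties by Oda and Ziegler (see \cite{Fr} \S III.7)
and for Siegel modular varieties by Miyazaki \cite{Mi}.
Ma later extended his calculation of the upper row to higher cohomological degrees,
by means of a further spectral sequence \cite{Ma2}.

Several ingredients below are borrowed.
The interpretation of Siegel operators as residues, the maps $\pi_F^{\ast}$ (modeled on \cite{Shioda})
and the root count proving (3) are taken from \cite{Ma1},
although no result of that paper is assumed.
Lemmas \ref{lem: weight} and \ref{lem: residue} are classical.
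Proposition \ref{prop: extension} is a reformulation of a special case of
Deligne's $E_2$-degeneration theorem (\cite{De} Corollaire 3.2.13).
We prove it directly by an orthogonal projection,
in the spirit of the Hecke-Petersson characterization of Eisenstein series as the forms orthogonal to cusp forms.
A related induction over strata, with harmonic forms, is used in \cite{CCM} for injectivity theorems.
What we add is the way these ingredients are applied.

The paper has four more sections.
In \S \ref{sec: log} we prove the general facts on logarithmic forms,
and in \S \ref{sec: toroidal} we list what is needed about compactifications of $X$.
Part (1) of Theorem \ref{thm: main} is proved in \S \ref{sec: weight corank},
and parts (2) and (3) in \S \ref{sec: graded}.


\section{Logarithmic canonical forms}\label{sec: log}

In this section $V$ is a smooth projective variety of dimension $n$,
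$D$ is a simple normal crossing (SNC) divisor on $V$ with numbered components, and $\K=K_V(D)$.
Let $D_k$ be the set of points lying on at least $k$ components of $D$, so that $D_0=V$ and $D_1=D$.
An irreducible component $S$ of $D_k$ is called a \textit{$k$-stratum}.
It is smooth of codimension $k$,
and $\partial S=S\cap D_{k+1}$ is an SNC divisor on $S$ whose components are $(k+1)$-strata.
Distinct $k$-strata can meet only inside $D_{k+1}$.

If $q_1, \dots, q_k$ are local equations of the components of $D$ containing $S$, in order, the residue map
\begin{equation*}
\res_S : \frac{dq_1}{q_1}\wedge \cdots \wedge \frac{dq_k}{q_k}\wedge \eta
\; \mapsto \; (2\pi \sqrt{-1})^k \, \eta|_S
\end{equation*}
gives an isomorphism $\K|_S\simeq K_S(\partial S)$.
We use it as an identification.
Thus taking the residue is the same as restricting a section of $\K$ to $S$, and
\begin{equation}\label{eqn: holomorphic}
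H^0(K_S)=\{ \, s\in H^0(S, \K|_S) \; | \; s|_{\partial S}=0 \, \}.
\end{equation}
Taking a residue in two steps changes it at most by a sign.
By a \textit{section of $\K$ over $D_k$} we mean
a collection of holomorphic sections over the $k$-strata which agree at all common points.

\subsection{The weight filtration}

We quote two things from \cite{De} \S 3.2 (see also \cite{PS} Chapter 4).
Both are needed even to state Theorem \ref{thm: main}.
First, $H^n(V-D)$ is the hypercohomology of $\Omega_V^{\bullet}(\log D)$,
and $W_{n+k}H^n(V-D)$ is by definition the image of the hypercohomology of
the subcomplex $W_k\Omega_V^{\bullet}(\log D)$ generated by forms with at most $k$ factors $dq_j/q_j$.
Second, the map
\begin{equation}\label{eqn: class}
H^0(V, \K)\to H^n(V-D), \qquad \omega\mapsto [\omega],
\end{equation}
is injective with image $F^nH^n(V-D)$.

\begin{lemma}\label{lem: weight}
Let $\omega\in H^0(V, \K)$ and $k\geq 0$.
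Then $[\omega]\in W_{n+k}H^n(V-D)$ if and only if $\omega$ vanishes on $D_{k+1}$.
\end{lemma}

\begin{proof}
Locally $D=\{q_1\cdots q_l=0\}$, and the ideal of $D_{k+1}$ is generated by
the products of $l-k$ distinct variables among $q_1, \dots, q_l$ (by $1$ if $l\leq k$).
So if $\omega$ vanishes on $D_{k+1}$, it is a section of $W_k\Omega^n_V(\log D)$, and $[\omega]\in W_{n+k}$.

Conversely, let $S$ be a $(k+1)$-stratum.
The residue is a map of complexes
$\Omega_V^{\bullet}(\log D)\to \Omega_S^{\bullet}(\log \partial S)[-k-1]$ which kills $W_k$.
If $[\omega]\in W_{n+k}$, the class of $\res_S\,\omega$ in $H^{n-k-1}(S-\partial S)$ is therefore zero.
The injectivity of \eqref{eqn: class} for the pair $(S, \partial S)$ gives $\res_S\,\omega=0$.
\end{proof}

\subsection{Extension from the strata}

The next lemma is the residue theorem.
On a curve it says that simple poles can be prescribed exactly when the residues add up to zero.

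\begin{lemma}\label{lem: residue}
Let $S$ be a smooth projective variety of dimension $d\geq 1$ and $B$ be an SNC divisor on $S$.
Let $s$ be a section of $K_S(B)$ over $B$,
and $s_T$ be the logarithmic $(d-1)$-form it defines on a component $T$ of $B$.
Then $s$ extends to a section over $S$ if and only if
\begin{equation}\label{eqn: residue condition}
\sum_{T}\int_T s_T\wedge \overline{\eta}=0 \qquad \textrm{for all } \eta\in H^0(\Omega_S^{d-1}).
\end{equation}
\end{lemma}

\begin{proof}
Locally $s$ always extends.
Indeed, take a polydisc on which $K_S(B)$ is trivialized and $B=\{q_1\cdots q_l=0\}$,
and let $p_I$ be the projection setting $q_j=0$ for $j\in I$.
Then $\sum_{I}(-1)^{|I|-1}s\circ p_I$, summed over the nonempty $I\subset\{1, \dots, l\}$,
is holomorphic and equals $s$ on $B$.

Logarithmic forms are locally integrable, so
$R(\varphi)=\sum_T\int_T s_T\wedge\varphi$ defines a current of type $(d,1)$ on $S$.
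For any local extension $\tilde{s}$ of $s$,
Cauchy's formula $\bar{\partial}(dq/q)=2\pi\sqrt{-1}\,\delta_0$ in each variable gives $\bar{\partial}\tilde{s}=R$.
Hence $R$ is $\bar{\partial}$-closed, and it is $\bar{\partial}$-exact if $s$ extends to $S$.
Conversely, if $R=\bar{\partial}u$ for a $(d,0)$-current $u$,
then each $u-\tilde{s}$ is $\bar{\partial}$-closed and hence a holomorphic $d$-form.
So $u$ is a section of $K_S(B)$ extending $s$.

By Serre duality, $R$ is $\bar{\partial}$-exact if and only if it annihilates $H^{0,d-1}(S)$.
By Hodge symmetry, this group consists of the classes $\overline{\eta}$ with $\eta\in H^0(\Omega^{d-1}_S)$.
\end{proof}

\begin{proposition}\label{prop: extension}
Let $m\geq 1$.
For every section $s$ of $\K$ over $D_{m-1}$,
there exists $\omega\in H^0(V, \K)$ with $\omega=s$ on $D_m$.
\end{proposition}

\begin{proof}
We show that for $k\geq 1$, a section $s$ over $D_k$ can be extended to $D_{k-1}$
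after subtracting a section which vanishes on $D_{k+1}$.
Applying this for $k=m-1, \dots, 1$ proves the proposition, since the values on $D_m$ never change.

Let $T$ be a $k$-stratum.
The pairing $\int_T\alpha\wedge\overline{\beta}$ is nondegenerate on the finite-dimensional space $H^0(K_T)$.
So there is $t_T\in H^0(K_T)$ such that
\begin{equation*}
\int_T (s_T-t_T)\wedge\overline{\beta}=0 \qquad \textrm{for all } \beta\in H^0(K_T).
\end{equation*}
By \eqref{eqn: holomorphic}, the $t_T$ form a section $t$ over $D_k$ which vanishes on $D_{k+1}$.

Now let $S$ be a $(k-1)$-stratum, of dimension $d$.
A holomorphic $(d-1)$-form on $S$ restricts to an element of $H^0(K_T)$ on each component $T$ of $\partial S$.
Hence, for $s-t$, every term of \eqref{eqn: residue condition} is zero,
and $(s-t)|_{\partial S}$ extends to $S$ by Lemma \ref{lem: residue}.
(If $\partial S$ is empty, take the zero section.)
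Distinct $(k-1)$-strata meet only inside $D_k$, where these extensions all equal $s-t$.
So they form a section over $D_{k-1}$.
\end{proof}


\section{Toroidal compactifications}\label{sec: toroidal}

This section fixes notation and states the standard facts on $X$ that will be used.

\subsection{Baily-Borel compactification}\label{ssec: BB}

The normal projective variety $X^{bb}$ is the disjoint union of $X$ and
finitely many smooth locally closed subvarieties $X_F$, one for each $\G$-class of cusps (\cite{BB}).
For $k\geq 1$ we put
\begin{equation*}
Z_k=\bigcup_{\dim U(F)\geq k}X_F.
\end{equation*}
If $\dim U(F)=m$, the boundary $\overline{X}_F-X_F$ is contained in $Z_{m+1}$.

The bundle $K_X$ extends to a line bundle $\LL$ on $X^{bb}$ (\cite{Mu} Proposition 3.4).
Since $X^{bb}$ is normal and its boundary has codimension $\geq 2$,
\begin{equation}\label{eqn: Hartogs}
H^0(N, \LL)=H^0(N\cap X, K_X) \qquad \textrm{for every open set } N\subset X^{bb}.
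\end{equation}
In particular $M_{can}=H^0(X^{bb}, \LL)$, and $\Mi$ is the space of sections vanishing on $Z_{n(i)+1}$.

The space $\Scat$ consists of the sections of $\LL$ over the normalization of $\overline{X}_F$
which vanish outside $X_F$.
By Riemann's extension theorem, these are the same as
\textit{the holomorphic sections of $\LL$ over $X_F$ whose extension by zero to $\overline{X}_F$ is continuous}.
We use only this description.
The Siegel operator is $\Phi_F(\omega)=\omega|_{X_F}$.

\subsection{Toroidal compactifications}\label{ssec: toroidal}

Our reference is \cite{AMRT} Chapter III, especially \S 4, \S 5 and pp.~174--175, 184.
For a cusp $F$, let $\GFZ$ be its stabilizer in $\G$ and $\UFZ=U(F)\cap\G$.
Let $\GFZ'$ and $\GF$ be the kernel and the image of the conjugation action $\GFZ\to {\rm GL}(U(F))$.
The Siegel domain realization embeds $\D$, equivariantly for $\GFZ$ and $U(F)$,
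as an open subset of a principal $U(F)_{\C}$-bundle over a complex manifold $\VF$.
The fibers of $\D\to\VF$ are translates of the tube domain over an open convex cone $C(F)\subset U(F)$.
The group $\GFZ'/\UFZ$ acts freely on $\VF$.
The quotient is the abelian fibration $Y_F$, and $\GF$ acts on it.

Let $\pi\colon\Xcpt\to X^{bb}$ be a smooth projective toroidal compactification,
given by a collection of fans $\Sigma=(\Sigma_F)_F$, whose boundary $D$ is SNC.
To obtain one, start from a smooth projective $\Sigma$ (\cite{AMRT} Corollary IV.2.4)
and take its barycentric subdivision.
This blows up the boundary strata in order of increasing dimension,
so it preserves smoothness and projectivity.
The rays of a new cone are barycenters of old cones of distinct dimensions, so they are not $\G$-equivalent.
Hence the branches of the new boundary at a point lie on distinct components.

We need the following three facts.

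\begin{itemize}
\item[(T1)]
The identity of $K_X$ extends to an isomorphism $\pi^{\ast}\LL\simeq K_{\Xcpt}(D)$ (\cite{Mu} Proposition 3.4).

\item[(T2)]
The quotient $\D/\UFZ$ has a partial compactification $\XFcpt$, \'etale over $\Xcpt$.
It is an open subset of a bundle over $\VF$ of toric varieties with fan $\Sigma_F$.
For each cone $\sigma\in\Sigma_F$ meeting $C(F)$,
it contains the corresponding bundle of torus orbits $\tilde{D}(F,\sigma)$.
The images $D(F,\sigma)\subset\Xcpt$ of these bundles, for $(F,\sigma)$ modulo $\G$, partition $D$.
Each $D(F,\sigma)$ is a connected submanifold of codimension $\dim\sigma$,
along which $D$ has exactly $\dim\sigma$ branches, and $\pi(D(F,\sigma))=X_F$.
If $\dim\sigma=\dim U(F)$, the projection to $\VF$ gives
$\tilde{D}(F,\sigma)\simeq\VF$ and $D(F,\sigma)\simeq Y_F$.

\item[(T3)]
The map $\XFcpt/\GFZ\to\Xcpt$ sends a neighborhood of
$\bigcup_{\sigma}\tilde{D}(F,\sigma)/\GFZ$
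isomorphically onto a neighborhood of $\pi^{-1}(X_F)$.
\end{itemize}

From now on we apply \S \ref{sec: log} to $V=\Xcpt$, with $\K=\pi^{\ast}\LL$ by (T1).
The isomorphism $M_{can}\simeq F^n$ is then \eqref{eqn: class}.


\section{Weight filtration and corank filtration}\label{sec: weight corank}

In this section we compare the two filtrations and set up the diagram \eqref{eqn: diagram}.

\subsection{Proof of Theorem \ref{thm: main} (1)}

By (T2), $D_k$ is the union of the $D(F,\sigma)$ with $\dim\sigma\geq k$.
The largest dimension of a cone in $\Sigma_F$ is $\dim U(F)$, and a cone of this dimension meets $C(F)$.
Therefore
\begin{equation}\label{eqn: image}
\pi(D_k)=Z_k \qquad (k\geq 1).
\end{equation}
Let $\omega\in M_{can}$.
By Lemma \ref{lem: weight}, $\omega$ lies in $W_{n+k}F^n$ if and only if $\pi^{\ast}\omega$ vanishes on $D_{k+1}$,
that is, if and only if $\omega$ vanishes on $Z_{k+1}$.
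For $n(i)\leq k<n(i+1)$ we have $Z_{k+1}=Z_{n(i)+1}$, so this means $\omega\in\Mi$.
\qed

\subsection{The Shioda-type map}\label{ssec: Shioda}

Let $F\in\mathcal{C}(i)$ and $m=n(i)$.
Choose any $m$-dimensional cone $\sigma\in\Sigma_F$ and identify $D(F,\sigma)$ with $Y_F$.
By (T2) this is a connected component of $D_m-D_{m+1}$.
So its closure $\YF$ is an $m$-stratum, and $\YF-Y_F=\partial\YF$.
The space $H^0(K_{\YF})$ consists of the square-integrable holomorphic top forms on $Y_F$.
It is therefore the same for every smooth compactification of $Y_F$, and $\GF$ acts on it.

We have $\pi(Y_F)=X_F$, and $\pi(\partial\YF)\subset Z_{m+1}$ by \eqref{eqn: image}.
Thus $\YF\to\overline{X}_F$ is a proper surjection, and $Y_F$ is the inverse image of $X_F$.
A holomorphic section $f$ of $\LL$ over $X_F$ pulls back to a section of $\K$ over $Y_F$,
which is a holomorphic top form $\pi_F^{\ast}f$ on $Y_F$.
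The extension of $f$ by zero is continuous on $\overline{X}_F$
if and only if its pullback is continuous, hence holomorphic, on $\YF$.
By \eqref{eqn: holomorphic} this says that
\begin{equation}\label{eqn: cuspidal}
f\in\Scat \quad \Longleftrightarrow \quad \pi_F^{\ast}f\in H^0(K_{\YF}).
\end{equation}
The resulting injection $\pi_F^{\ast}\colon\Scat\to H^0(K_{\YF})$ is the Shioda-type map of \cite{Ma1} \S 6.

The $F$-component of the map $\res$ in \eqref{eqn: diagram} is the residue along $\YF$.
Since the residue is restriction, we have
\begin{equation}\label{eqn: commute}
\res_{\YF}(\pi^{\ast}\omega)=\pi_F^{\ast}\Phi_F(\omega) \qquad (\omega\in\Mi).
\end{equation}


\section{Weight graded quotients}\label{sec: graded}

We fix $1\leq i\leq r$ and write $m=n(i)$.
We treat first the lower map of \eqref{eqn: diagram} and then the right one.

\subsection{Surjectivity of the Siegel operator}

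\begin{proposition}\label{prop: surjective}
If \eqref{eqn: gap} holds, then $\Phi_0^{(i)}$ is surjective.
\end{proposition}

\begin{proof}
Let cusp forms $f_F\in\Scat$ be given for all $F\in\mathcal{C}(i)$.
Define a section $f$ of $\LL$ over the set $Z_m$ by $f=f_F$ on $X_F$ and $f=0$ on $Z_{m+1}$.
For every $X_{F'}\subset Z_m$, it is holomorphic on $X_{F'}$ and continuous on $\overline{X}_{F'}$.

The condition \eqref{eqn: gap} means that $m\geq 2$ and $Z_{m-1}=Z_m$.
So by \eqref{eqn: image}, the pullback $s=\pi^{\ast}f$ is defined on all of $D_{m-1}$.
If $S$ is an $(m-1)$-stratum, $\pi$ maps a dense Zariski open subset of $S$ into a single $X_{F'}\subset Z_m$.
Hence $s|_S$ is continuous and generically holomorphic, and so it is holomorphic.

By Proposition \ref{prop: extension} there is $\omega\in M_{can}$ with $\pi^{\ast}\omega=\pi^{\ast}f$ on $D_m$.
Since $\pi(D_m)=Z_m$, we get $\omega=f$ on $Z_m$.
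In other words, $\omega\in\Mi$ and $\Phi_F(\omega)=f_F$ for all $F\in\mathcal{C}(i)$.
\end{proof}

\subsection{Image of the Shioda-type map}

Let $F$ and $\sigma$ be as in \S \ref{ssec: Shioda}.
The primitive generators of $\sigma$, ordered by the numbering of the components of $D$, form a basis of $\UFZ$.
Let $z_1, \dots, z_m$ be the dual coordinates on $U(F)_{\C}$.
Locally over $\VF$ they give fiber coordinates on $\D$, unique up to adding functions on $\VF$.
So for a holomorphic top form $\eta$ on $\VF$,
\begin{equation*}
dz\wedge\eta=dz_1\wedge\cdots\wedge dz_m\wedge\eta
\end{equation*}
is a well-defined holomorphic top form on $\D$.
An element of $\GFZ$ acts on the lattice $\UFZ$ with determinant $\pm 1$, hence with determinant $1$ by neatness.
Therefore the injection $\eta\mapsto dz\wedge\eta$ is $\GFZ$-equivariant.

In the coordinates $q_j=\exp(2\pi\sqrt{-1}z_j)$ we have $\tilde{D}(F,\sigma)=\{q_1=\cdots=q_m=0\}$.
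Thus $dz\wedge\eta$ is logarithmic near $\tilde{D}(F,\sigma)$, and its residue there is $\eta$.
Below we regard forms on $Y_F$ as $\GFZ'$-invariant forms on $\VF$.

\begin{proposition}\label{prop: Shioda}
If \eqref{eqn: gap} holds, the image of $\pi_F^{\ast}\colon\Scat\to H^0(K_{\YF})$ is $H^0(K_{\YF})^{\GF}$.
\end{proposition}

\begin{proof}
Let $f\in\Scat$ and $\eta=\pi_F^{\ast}f$.
By Proposition \ref{prop: surjective} we have $f=\Phi_F(\omega)$ for some $\omega\in\Mi$.
With local coordinates $v$ on $\VF$, write $\omega=\phi(q,v)\,dz\wedge dv$, where $\phi$ is holomorphic near $q=0$.
Then $\eta=\phi(0,v)\,dv$ by \eqref{eqn: commute}.
The compact torus $U(F)/\UFZ$ acts by rotating the $q_j$, so averaging over it gives
\begin{equation*}
\int_{U(F)/\UFZ}u^{\ast}\omega\; du=dz\wedge\eta.
\end{equation*}
This holds near $q=0$, and hence on all of $\D$ by analytic continuation.
The left side is $\GFZ$-invariant, because $\GFZ$ fixes $\omega$ and normalizes $U(F)$ and $\UFZ$.
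Hence $\eta$ is $\GF$-invariant.

Conversely, let $\eta\in H^0(K_{\YF})^{\GF}$.
Then $dz\wedge\eta$ is a $\GFZ$-invariant form on $\D$.
By (T3) and the properness of $\pi$,
it descends to $N\cap X$ for some open neighborhood $N$ of $X_F$ in $X^{bb}$.
By \eqref{eqn: Hartogs} it extends to a section of $\LL$ over $N$.
Let $f$ be the restriction of this section to $X_F$.
Then $\pi_F^{\ast}f$ is the residue of $dz\wedge\eta$, which is $\eta$.
By \eqref{eqn: cuspidal}, $f$ belongs to $\Scat$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main} (2) and (3)}

Assume \eqref{eqn: gap}.
The left map of \eqref{eqn: diagram} is an isomorphism by part (1).
The lower map is injective by the definition of $M_{can}^{(i-1)}$ and surjective by Proposition \ref{prop: surjective}.
The right map is an isomorphism by Proposition \ref{prop: Shioda}.
By \eqref{eqn: commute}, $\res$ is the inverse of the left map followed by these two maps.
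So it takes values in the $\GF$-invariants, the diagram commutes, and $\res$ is an isomorphism.
This proves (2).

Now let $\mathbb{G}$ be $\Q$-simple.
Its $\Q$-root system has type $C_r$ or $BC_r$,
and every cusp is $\mathbb{G}(\Q)$-conjugate to one of the standard cusps $F_1, \dots, F_r$.
If $\beta_1, \dots, \beta_r$ are the positive long roots, suitably numbered,
the Lie algebra of $U(F_i)$ is the sum of the root spaces of
the roots $(\beta_j+\beta_k)/2$ with $1\leq j\leq k\leq i$
(\cite{BB} \S 2.9 and Theorem 3.8; \cite{AMRT} \S III.2.5 and \S III.4.1).
Passing from $i-1$ to $i$ adds $i$ nonzero root spaces, so $n(i)-n(i-1)\geq i$.
This proves (3).
\qed

\begin{remark}
The same argument describes the exceptional case $i=n(1)=1$.
There the section $s=\pi^{\ast}f$ in the proof of Proposition \ref{prop: surjective} is defined only on $D_1=D$,
and it vanishes on all components other than the $\YF$ with $F\in\mathcal{C}(1)$.
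By Lemma \ref{lem: residue}, the collection $(f_F)_F$ lies in the image of $\Phi_0^{(1)}$ if and only if
\begin{equation*}
\sum_{F\in\mathcal{C}(1)}\int_{\YF}\pi_F^{\ast}f_F\wedge\overline{\eta}=0
\qquad \textrm{for all } \eta\in H^0(\Xcpt, \Omega^{n-1}).
\end{equation*}
This is the obstruction found in \cite{Ma1} \S 7.3.
\end{remark}


\begin{thebibliography}{99}

\bibitem{AMRT}
Ash, A.; Mumford, D.; Rapoport, M.; Tai, Y.
\textit{Smooth compactifications of locally symmetric varieties}. 2nd ed.
Cambridge Univ. Press, 2010.

\bibitem{BB}
Baily, W. L., Jr.; Borel, A.
\textit{Compactification of arithmetic quotients of bounded symmetric domains}.
Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem{CCM}
Chan, T. O. M.; Choi, Y.-J.; Matsumura, S.
\textit{An injectivity theorem on snc compact K\"ahler spaces: an application of the theory of harmonic integrals on log-canonical centers via adjoint ideal sheaves}.
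arXiv:2307.12025.

\bibitem{De}
Deligne, P.
\textit{Th\'eorie de Hodge. II}.
Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Fr}
Freitag, E.
\textit{Hilbert modular forms}.
Springer, 1990.

\bibitem{Ma1}
Ma, S.
\textit{Mixed Hodge structures and Siegel operators}.
arXiv:2305.10979.

\bibitem{Ma2}
Ma, S.
\textit{Corank spectral sequence for locally symmetric varieties}.
arXiv:2401.07693.

\bibitem{Mi}
Miyazaki, T.
\textit{Mixed Hodge structures of Siegel modular varieties and Siegel Eisenstein series}.
J. Math. Sci. Univ. Tokyo \textbf{3} (1996), 297--330.

\bibitem{Mu}
Mumford, D.
\textit{Hirzebruch's proportionality theorem in the non-compact case}.
Invent. Math. \textbf{42} (1977), 239--272.

\bibitem{PS}
Peters, C.; Steenbrink, J.
\textit{Mixed Hodge structures}.
Springer, 2008.

\bibitem{Shimura}
Shimura, G.
\textit{On Eisenstein series}.
Duke Math. J. \textbf{50} (1983), 417--476.

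\bibitem{Shioda}
Shioda, T.
\textit{On elliptic modular surfaces}.
J. Math. Soc. Japan \textbf{24} (1972), 20--59.

\bibitem{We}
Weissauer, R.
\textit{Stabile Modulformen und Eisensteinreihen}.
Lecture Notes in Math. \textbf{1219}, Springer, 1986.

\end{thebibliography}

\end{document}
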